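\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\intr{\int_{\R^3}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Ground states for a static Schr\"odinger-Poisson-Slater problem]
{Ground states for a static Schr\"odinger-Poisson-Slater problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note concerns the equation
$$ -\Delta u+\Big(u^2\star\frac{1}{4\pi|x|}\Big)u=\mu|u|^{p-1}u \quad\mbox{in }\R^3, $$
with $\mu>0$ and $2<p<5$. Ianni and Ruiz proved that it has a positive solution whose energy is least among all nontrivial solutions. We give a short, self-contained proof. It uses no min-max scheme, no analysis of dichotomy, and no Brezis-Lieb lemma, local or nonlocal.
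\end{abstract}

\maketitle

\section{Introduction}

Equations of Schr\"odinger-Poisson-Slater type arise when the exchange term of the Hartree-Fock model is replaced by a local power, see \cite{slater}. Their static, or zero mass, version is
\begin{equation}\label{eq}
-\Delta u+\phi_u u=\mu|u|^{p-1}u \quad\mbox{in }\R^3,
\qquad \phi_u=u^2\star\frac{1}{4\pi|x|}.
\end{equation}
Let $D^{1,2}=\{u\in L^6(\R^3):\nabla u\in L^2(\R^3)\}$, which is the completion of $C_0^\infty(\R^3)$ in the norm $\|\nabla u\|_{L^2}$. Following Ruiz \cite{ruiz}, the problem is posed in
$$ E=\Big\{u\in D^{1,2}:\ \intr\phi_uu^2<+\infty\Big\}. $$
Its energy is $I_\mu=J-\frac{\mu}{p+1}N$, where
$$ J(u)=\frac12\intr|\nabla u|^2+\frac14\intr\phi_uu^2,
\qquad N(u)=\intr|u|^{p+1}. $$
By a solution we mean any $u\in E$ that satisfies \eqref{eq} in the sense of distributions. This covers all critical points of $I_\mu$, with no restriction on sign or symmetry. Our purpose is to give a simpler proof of the main result of Ianni and Ruiz \cite[Theorem 1.1]{IR}:

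\begin{theorem}\label{main}
Let $2<p<5$ and $\mu>0$. Then \eqref{eq} has a positive solution $u\in E\cap C^2(\R^3)$ such that $I_\mu(u)\le I_\mu(v)$ for every nontrivial solution $v$.
\end{theorem}

The difficulty comes from translations: a sequence of approximate solutions may break into pieces that drift apart. Symmetric rearrangement is of no help, since it increases the Coulomb term. The proof in \cite{IR} obtains bounded Palais-Smale sequences for almost every $\mu$ by the monotonicity trick, and decomposes them into finitely many translated solutions. It then passes to the limit in $\mu$, and treats the sign separately.

Later proofs use minimization. It is already noted in \cite[Section 5]{IR}, following Bonheure, that $J$ can be minimized on $\{N=1\}$ by strict subadditivity and concentration-compactness. Bellazzini, Frank and Visciglia \cite{BFV} and Mercuri, Moroz and Van Schaftingen \cite{MMV} found optimizers for much more general families of inequalities, and their arguments give the shortest earlier route to Theorem \ref{main} that we know. One first finds a nonzero weak limit $u$ of a minimizing sequence $u_n$. Next, one shows that $u$ is a minimizer by splitting each integral between $u$ and $u_n-u$. This takes the Brezis-Lieb lemma \cite{BL83} and a nonlocal version of it, which is one of the main technical results of both papers. The Euler-Lagrange equation and the Pohozaev identity then turn the minimizer into a solution of least energy. One can also minimize on a Nehari-Pohozaev manifold, see Lei and Lei \cite{LL} and the compactness argument of Liu and Moroz \cite{LM}.

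Here the splitting step is removed, and nothing is needed in its place. By the Pohozaev identity, the energy of a solution is a fixed positive multiple of $N$, and $N\ge a$ for all nontrivial solutions, where $a>0$ is determined by a best constant. We take a minimizing sequence for $J$ on $\{N=a\}$ and derive the Euler-Lagrange equation for its weak limit, without knowing that this limit is a minimizer. The multiplier turns out to be exactly $\mu$. Fatou's lemma gives $N\le a$ for the limit, and so its energy is least.

The ingredients are classical. Perturbing a minimizing sequence by a fixed compactly supported function, and then passing to the limit, is an idea of Brezis and Lieb \cite{BL84}. The Pohozaev identity is combined with lower semicontinuity to identify a ground state in \cite{MV}, for instance, where the approximate solutions come from a min-max argument. Scale invariant quotients go back at least to Weinstein \cite{weinstein}, and our scaling is that of \cite{ruizJFA, IR}. What we add is the observation that, combined in this order, they prove Theorem \ref{main} with no study of the remainder $u_n-u$.

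Section 2 contains three known facts about $E$ and \eqref{eq}, which we prove in full. Theorem \ref{main} is proved in Section 3. Beyond basic real and functional analysis, we use only the Sobolev and Rellich theorems, interior elliptic regularity and the strong maximum principle.

\section{Preliminaries}

From now on $p\in(2,5)$ and $\mu>0$ are fixed, and
$$ \theta=\frac{3}{2p-1}\in(0,1). $$
We start with the weak form of the Poisson equation.

\begin{lemma}\label{poisson}
If $u\in E$, then $\phi_u\in D^{1,2}$ and
\begin{equation}\label{weakP}
\intr\nabla\phi_u\cdot\nabla w=\intr u^2w\quad\mbox{for all }w\in D^{1,2}.
\end{equation}
\end{lemma}

\begin{proof}
The function $f_k=\min\{u^2,k\}\mathbf 1_{B(0,k)}$ is bounded and has compact support. Hence $g_k=f_k\star\frac1{4\pi|x|}$ lies in $D^{1,2}$, and $\int\nabla g_k\cdot\nabla w=\int f_kw$ for $w\in D^{1,2}$. In particular $\int|\nabla g_k|^2=\int f_kg_k\le\int\phi_uu^2$. Since $g_k\uparrow\phi_u$ pointwise, it follows that $g_k\rightharpoonup\phi_u$ in $D^{1,2}$. Monotone convergence gives \eqref{weakP} for $w\ge0$, and in general we write $w=w^+-w^-$.
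\end{proof}

The choices $w=\phi_u$ and $w=|u|$ yield
\begin{equation}\label{L3}
\intr|\nabla\phi_u|^2=\intr\phi_uu^2,\qquad
\intr|u|^3\le\frac12\intr\big(|\nabla u|^2+|\nabla\phi_u|^2\big)\le2J(u).
\end{equation}
The $L^3$ bound is due to Lions \cite{lionsHF}. It shows that $E\subset L^3\cap L^6$, so $N$ is finite on $E$.

The next estimate will provide both a positive best constant and a nonzero weak limit. It is the usual localization argument, see \cite{lieb} and \cite[Lemma I.1]{lions}. The letter $Q$ runs over the cubes $z+(0,1)^3$, $z\in\mathbb Z^3$.

\begin{lemma}\label{cubes}
There is $C>0$ such that, for all $u\in E$,
$$ N(u)\le C\big(J(u)^{3/2}+J(u)\big)\,\sup_Q\|u\|_{L^{p+1}(Q)}^{p-2}. $$
\end{lemma}

\begin{proof}
By the Sobolev inequality on a unit cube,
$$ \int_Q|u|^{p+1}\le C\big(\|\nabla u\|_{L^2(Q)}^3+\|u\|_{L^3(Q)}^3\big)\,\|u\|_{L^{p+1}(Q)}^{p-2}. $$
Sum over $Q$, and use \eqref{L3} and $\sum_Q\|\nabla u\|^3_{L^2(Q)}\le\|\nabla u\|_{L^2(\R^3)}^3\le(2J(u))^{3/2}$.
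\end{proof}

Finally, we need the usual combination of the Nehari and Pohozaev identities, compare \cite{DM, ruizJFA, IR}.

\begin{proposition}\label{poho}
If $u$ is a solution of \eqref{eq}, then $u,\phi_u\in C^2(\R^3)$ and
\begin{equation}\label{NP}
\theta J(u)=\frac{\mu}{p+1}N(u).
\end{equation}
\end{proposition}

\begin{proof}
Write $\phi=\phi_u$. An $H^1_{loc}$ solution of $-\Delta u=Vu$ in $\R^3$ is locally bounded if $V\in L^s_{loc}$ for some $s>3/2$, see \cite[Theorem 4.1]{HL}. This applies with $V=\mu|u|^{p-1}-\phi$ and $s=6/(p-1)$. Thus $\Delta u$ and $\Delta\phi=-u^2$ belong to $L^6_{loc}$, and so $u,\phi\in W^{2,6}_{loc}\subset C^1$. Both Laplacians are then $C^1$, whence $u,\phi\in C^2$ (see \cite[Chapters 4 and 9]{GT}).

Consider the integrable function
$$ L=\frac12|\nabla u|^2-\frac14|\nabla\phi|^2+\frac12\phi u^2-\frac{\mu}{p+1}|u|^{p+1} $$
and the $C^1$ vector fields
$$ X_1=u\nabla u,\qquad
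X_2=Lx-(x\cdot\nabla u)\nabla u+\frac12(x\cdot\nabla\phi)\nabla\phi. $$
The equations for $u$ and $\phi$ give
$$ \dive X_1=|\nabla u|^2+\phi u^2-\mu|u|^{p+1},\qquad
\dive X_2=3L-|\nabla u|^2+\frac12|\nabla\phi|^2. $$
Both divergences are integrable. So is $|X_i|/(1+|x|)$: this is clear for $X_2$, and for $X_1$ it follows from $u\in L^3$, $\nabla u\in L^2$ and $(1+|x|)^{-1}\in L^6$. Take $\chi\in C_0^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. As $R\to+\infty$,
$$ \Big|\intr\chi(x/R)\dive X_i\Big|\le\frac CR\int_{R<|x|<2R}|X_i|\to0. $$
Hence $\int\dive X_i=0$. In view of \eqref{L3}, this means
\begin{equation}\label{two}
\intr|\nabla u|^2+\intr\phi u^2=\mu N(u),\qquad
\frac12\intr|\nabla u|^2+\frac54\intr\phi u^2=\frac{3\mu}{p+1}N(u).
\end{equation}
Twice the first identity minus the second is $3J(u)=\frac{(2p-1)\mu}{p+1}N(u)$, which is \eqref{NP}.
\end{proof}

\section{Ground states for $2<p<5$}

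Define
$$ m=\inf_{u\in E\setminus\{0\}}\frac{J(u)}{N(u)^\theta}. $$
For $\lambda>0$, the map $u\mapsto\lambda^2u(\lambda\,\cdot)$ multiplies $J$ by $\lambda^3$ and $N$ by $\lambda^{2p-1}$. It leaves the quotient unchanged, so we may prescribe any positive value of $N$ when computing $m$. If $N(u)=1$, Lemma \ref{cubes} gives $1\le C(J(u)^{3/2}+J(u))$. Therefore $m>0$, and we can define $a>0$ by
\begin{equation}\label{defa}
\theta m\,a^{\theta-1}=\frac{\mu}{p+1}.
\end{equation}

\begin{lemma}\label{lower}
Every nontrivial solution $v$ of \eqref{eq} satisfies
$$ I_\mu(v)=\frac{2(p-2)\mu}{3(p+1)}N(v)\qquad\mbox{and}\qquad N(v)\ge a. $$
\end{lemma}

\begin{proof}
The equality follows from \eqref{NP}. By \eqref{defa} and \eqref{NP} we also have $ma^{\theta-1}N(v)=J(v)\ge mN(v)^\theta$, that is, $N(v)^{1-\theta}\ge a^{1-\theta}$.
\end{proof}

It remains to find a solution that satisfies the opposite inequality.

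\begin{proposition}\label{exist}
There is a solution $u\ge0$ of \eqref{eq} with $0<N(u)\le a$.
\end{proposition}

\begin{proof}
{\bf Step 1: a nonzero weak limit.} Take $u_n\in E$ with
$$ N(u_n)=a,\qquad J(u_n)\to ma^\theta. $$
Replacing $u_n$ by $|u_n|$, we may suppose that $u_n\ge0$. By Lemma \ref{cubes}, after translating each $u_n$, the integrals $\int_{(0,1)^3}u_n^{p+1}$ are bounded away from zero.

By \eqref{L3}, both $u_n$ and $\phi_n=\phi_{u_n}$ are bounded in $D^{1,2}$. Along a subsequence they converge to some $u$ and $\phi$ weakly in $D^{1,2}$, strongly in $L^{p+1}_{loc}$ by Rellich's theorem, and almost everywhere. Thus $u\ge0$ and $u\ne0$. Fatou's lemma gives $N(u)\le a$ and, applied on $\R^3\times\R^3$, also $u\in E$. Passing to the limit in \eqref{weakP}, we get
$$ \intr\nabla\phi\cdot\nabla w=\intr u^2w=\intr\nabla\phi_u\cdot\nabla w
\quad\mbox{for all }w\in C_0^\infty(\R^3), $$
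so that $\phi=\phi_u$.

\medskip

{\bf Step 2: the limit is a solution.} Fix $\psi\in C_0^\infty(\R^3)$ and let $|t|\le1$. Writing $(u_n+t\psi)^2=u_n^2+th$, with $h=2u_n\psi+t\psi^2$, we find
\begin{align*}
J(u_n+t\psi)={}&J(u_n)+t\intr(\nabla u_n\cdot\nabla\psi+\phi_nu_n\psi)\\
&+t^2\Big[\frac12\intr(|\nabla\psi|^2+\phi_n\psi^2)
+\intr\intr\frac{h(x)h(y)}{16\pi|x-y|}\,dx\,dy\Big].
\end{align*}
The functions $h$ are bounded in $L^2$ and supported in a fixed ball, $1/|x|$ is locally integrable, and $\phi_n$ is bounded in $L^6$. So $u_n+t\psi\in E$, and the bracket is at most a constant $K$ independent of $n$ and $t$. On the other hand, by convexity,
$$ N(u_n+t\psi)\ge a+(p+1)t\intr u_n^p\psi. $$
Insert both facts in $J(u_n+t\psi)\ge mN(u_n+t\psi)^\theta$ and let $n\to+\infty$. For all small $t$, of either sign, we obtain
$$ ma^\theta+t\intr(\nabla u\cdot\nabla\psi+\phi_uu\psi)+Kt^2
\ \ge\ m\Big(a+(p+1)t\intr u^p\psi\Big)^\theta. $$
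The two sides agree at $t=0$, hence so do their derivatives. By \eqref{defa},
$$ \intr(\nabla u\cdot\nabla\psi+\phi_uu\psi)
=(p+1)\theta ma^{\theta-1}\intr u^p\psi=\mu\intr u^p\psi. $$
Thus $u$ solves \eqref{eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be given by Proposition \ref{exist}, and let $v$ be any nontrivial solution. By Lemma \ref{lower}, $N(u)\le a\le N(v)$, and therefore $I_\mu(u)\le I_\mu(v)$. By Proposition \ref{poho}, $u$ and $\phi_u$ are of class $C^2$. Since $u\ge0$, $u\not\equiv0$ and $-\Delta u+\phi_uu\ge0$, the strong maximum principle \cite[Theorem 3.5]{GT} gives $u>0$.
\end{proof}

\begin{remark}
Compactness now follows as a consequence. Lemma \ref{lower} forces $N(u)=a$, and then $J(u)=ma^\theta$ by \eqref{NP} and \eqref{defa}. So $m$ is attained and $J(u_n)\to J(u)$, which implies that $u_n\to u$ and $\phi_{u_n}\to\phi_u$ strongly in $D^{1,2}$.

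Likewise, every nontrivial solution $v$ of least energy has $N(v)=a$ and $J(v)=ma^\theta$. Step 2, applied to the constant sequence $|v|$, shows that $|v|$ is a solution, hence positive. So $v$ has constant sign.
\end{remark}

\begin{remark}
In \cite{IR} the Coulomb term of $I_\mu$ is displayed without the factor $1/(4\pi)$. We have kept that factor so that \eqref{eq} is the Euler-Lagrange equation. Theorem \ref{main} holds with either convention: by \eqref{two}, solutions satisfy $\int\phi_vv^2=\frac{2(5-p)\mu}{3(p+1)}N(v)$, so on solutions both energies are positive multiples of $N$.
\end{remark}

\end{document}
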